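# Temporal dependence logic: exact complexity, finite models, and the boundary of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, van Benthem and Li proved that their logic LTD of dependence in dynamical systems is decidable. They left open whether this remains true when empty sets of terms, and hence the universal modality, are allowed. We show that LTD is ExpTime-complete and has the finite model property over actual dynamical systems, even with function symbols of positive arity and terms for entire futures. We answer the open question negatively. Decidability is restored, even in the presence of "henceforth", by keeping forward-looking dependence atoms outside the unbounded operators. The resulting extension of LTD is ExpSpace-complete. Finally, each of global term identity, a one-step past operator and unrestricted "henceforth" makes LTD undecidable. Two variables suffice for every undecidability result, and one does not.

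## 1. Introduction

### 1.1 The logic

Let $V$ be a finite non-empty set of variables. A *model* (a dynamical model in [1]) consists of a set $S$ of states, a map $g:S\to S$, a first-order structure with domain $O$, and maps $v:S\to O$ for $v\in V$ whose values jointly determine the state.

Terms are $v$ and $○t$, where $(○t)(s)=t(g(s))$. The *depth* of $○^nv$ is $n$. Write $s=_Xs'$ if $s$ and $s'$ agree on every term in $X$. The formulas of LTD are

$$\varphi::=P(\bar t)\mid D_Xy\mid\neg\varphi\mid\varphi\wedge\varphi\mid[X]\varphi\mid ○\varphi,$$

where $y$ is a term and $X$ is a finite **non-empty** set of terms. At a state $s$:

- $D_Xy$ holds if $s'=_Xs$ implies $s'=_ys$;
- $[X]\varphi$ holds if $\varphi$ holds at every $s'=_Xs$;
- $○\varphi$ holds if $\varphi$ holds at $g(s)$.

Put $\langle X\rangle=\neg[X]\neg$. We omit set braces where convenient. We consider the following additions.

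- *Function symbols*, interpreted in the first-order structure.
- *Streams* $○^nv^*$, whose value at $s$ is the sequence $(v(g^j(s)))_{j\ge n}$. They may occur in $X$ and as $y$. For example, $D_{y^*}x$ says that observing $y$ forever determines $x$.
- *Empty sets* $X$. Then $[\emptyset]$ is the universal modality.
- *Identity* $t\equiv t'$, true if $t$ and $t'$ have equal values at all states.
- The atom $\mathsf{Pre}$, true at $s$ if $s\in g(S)$. An existential one-step past operator defines it.
- *Henceforth*: $\mathsf G\varphi$ holds at $s$ if $\varphi$ holds at $g^j(s)$ for all $j\ge0$.

In complexity statements, $V$ is part of the input and $○^n$ is written out as $n$ symbols.

### 1.2 Previous results

Baltag, van Benthem and Li [1, §6] axiomatize LTD and prove it decidable by filtration. They give no complexity bound. Their finite models are abstract "general relational models", which need not be dynamical systems. In [1, §7] they leave decidability with empty sets open, and they propose adding past and unbounded future operators. I know of no later progress on these questions.

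The static base logic LFD is decidable (Baltag and van Benthem [2]) and has the finite model property (Koudijs [4]). Van Benthem, ten Cate and Koudijs [3] place it in ExpTime for a fixed set of variables and in 2ExpTime in general. With local equality it is undecidable (Grädel and Pützstück [5]).

### 1.3 New results

**Theorem 1.** Satisfiability for LTD with streams and function symbols of positive arity is ExpTime-complete. Hardness holds already for LTD with two variables. Every satisfiable formula with $k$ occurrences of $○$ has a model with finitely many states and values in which $g^{k+2}=g^{k+1}$.

For $X\ne\emptyset$, call $D_Xy$ *forward* if $y$ is deeper than every term in $X$. An occurrence of a subformula is *positive* if it lies under an even number of negations, and *negative* otherwise. A formula of LTD with empty sets and $\mathsf G$ is *tame* if

- no atom $D_\emptyset y$ occurs positively, and
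- no forward atom occurs positively in the scope of $[\emptyset]$ or $\mathsf G$.

Every LTD formula is tame. Tame formulas can also say, for instance, that $g$ is injective or that every orbit reaches $P$.

**Theorem 2.** Satisfiability of tame formulas is ExpSpace-complete. Hardness holds with two variables, without $\mathsf G$ and without dependence atoms.

**Theorem 3.** With two variables, satisfiability is

- **(a)** $\Pi^0_1$-complete for LTD with empty sets, even if the only dependence atoms are $D_x○x$ and $D_y○y$;
- **(b)** $\Pi^0_1$-complete for LTD with $\equiv$;
- **(c)** $\Pi^0_1$-complete for LTD with $\mathsf{Pre}$;
- **(d)** $\Sigma^1_1$-complete for LTD with $\mathsf G$.

In (a) and (b), $○$ is needed only inside terms. With one variable, LTD with all four additions is decidable.

Part (a) solves the open problem. It also shows that Theorem 1 cannot admit constant symbols, since $[c]$ is the universal modality for a constant $c$. Parts (a) and (d) show that the restriction on forward atoms in Theorem 2 is needed for each of the two operators. By (d), LTD with $\mathsf G$ has no effective complete axiomatization. We do not treat the other axiomatization questions of [1].

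**Two corrections to the literature.** Theorem 3(b) refutes the claim in [1, §3.2] that the logic $\mathsf{LDTV}^{\mathsf f,\equiv}$ is decidable. The model constructed there tags each value with a time. An identity such as $○^4x\equiv x$ is therefore false in it even when its translation is true.

Also, [3, Theorem 5.2] states that LFD with unboundedly many variables is 2ExpTime-complete. By Proposition 4 below, the lower bound cannot hold under polynomial-time reductions. The translation from the guarded fragment in [3] takes a disjunction over all assignments of LFD variables to a quantifier block, so it is exponential for unbounded arity.

**Methods.** We use type elimination [8], the tree unravelling of [2], and quasimodels in the style of [14]. Section 3 extends the reduction to LFD that [1] uses for its weaker logics. The grid encodings are in the spirit of Halpern and Vardi's lower bounds for "no learning" [7] and Grädel's for guarded logic with functionality [6].

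## 2. Static dependence is in ExpTime

A *table* consists of a non-empty set of rows, a relational structure with domain $O$, and, for each *attribute* $u$, a map $u$ from rows to $O$. LFD has the formulas $P(\bar u)$, $D_Xy$, $[X]\psi$ and the Boolean connectives, interpreted as above. Here $X$ is a possibly empty set of attributes. Identifying rows with equal values gives the teams of [2].

**Proposition 4.** Satisfiability of an LFD formula $\theta$ is decidable in time $2^{O(|\theta|)}$, whatever the number of attributes.

The following notions are used again in Section 4. Let $\Sigma$ be the set of subformulas of the given formula. The formulas $P(\bar u)$, $D_Xy$ and $[X]\psi$ in $\Sigma$ are *basic*. Their *supports* are the set of entries of $\bar u$, $X$ and $X$ respectively. The truth of a basic formula depends only on the values of its support.

A *type* is a set $\tau\subseteq\Sigma$ that respects the Boolean connectives and contains $\psi$ whenever it contains $[X]\psi$. A *demand* of $\tau$ is a formula $[X]\psi$ or $D_Xy$ in $\Sigma\setminus\tau$. A pair $(Z,\tau')$ *meets*

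- the demand $[X]\psi$ if $X\subseteq Z$ and $\psi\notin\tau'$;
- the demand $D_Xy$ if $X\subseteq Z$ and $y\notin Z$.

Suppose the edges of a tree are labelled by sets of attributes. The *tree value* of $u$ at a node $n$ is $(u,C)$, where $C$ is the component of $n$ in the forest of edges whose label contains $u$. Paths in a tree are unique, so:

$$\text{two nodes agree on }X\iff\text{every label on the path between them includes }X.\tag{1}$$

*Proof of Proposition 4.* For a set $Z$ of attributes of $\theta$, write $\tau\approx_Z\tau'$ if

1. $\tau$ and $\tau'$ contain the same basic formulas with support included in $Z$, and
2. $D_Xy\in\tau$ and $X\subseteq Z$ imply $y\in Z$.

This relation is symmetric. Call a set $\mathcal Q$ of types *saturated* if every demand of every $\tau\in\mathcal Q$ is met by some $(Z,\tau')$ with $\tau'\in\mathcal Q$ and $\tau\approx_Z\tau'$. We claim that $\theta$ is satisfiable iff it belongs to a type in a saturated set.

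The types realized in a table form a saturated set. Given a demand at a row, take a row witnessing its falsity, and let $Z$ be the set of all attributes of $\theta$ on which the two rows agree.

Conversely, start from a type in $\mathcal Q$ containing $\theta$. Build a tree by giving each node, for each of its demands, a child of a suitable type $\tau'$ along an edge labelled $Z$. Take the nodes as rows, with their tree values. Let $P$ hold of exactly the tuples $\bar u(n)$ such that $P(\bar u)$ is in the type of $n$.

By (1), nodes agreeing on $X$ have the same basic formulas with support $X$. We show by induction that a subformula is true at a node iff it is in the node's type.

- For $P(\bar u)$, this holds because the tuple $\bar u(n)$ determines $\bar u$.
- If $[X]\psi$ is in the type of $n$, then $[X]\psi$, and hence $\psi$, is in the type of every $n'=_Xn$.
- If $D_Xy$ is in the type of $n$ and $n'=_Xn$, then every type on the connecting path contains $D_Xy$. So every label on the path contains $y$, and $n'=_yn$.
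- If $[X]\psi$ or $D_Xy$ is not in the type, the corresponding child refutes it.

This proves the claim. There are at most $2^{|\theta|}$ types and at most $2^{|\theta|}$ sets $Z$. Repeatedly deleting types with an unmet demand computes the largest saturated set in time $2^{O(|\theta|)}$. ∎

## 3. Proof of Theorem 1

We reduce to LFD in polynomial time. A row will represent an orbit that starts at some time. A new attribute $a_i$ will single out the orbits that have started by time $i$.

### 3.1 The translation

Let $\varphi$ have $k$ occurrences of $○$. The *date* of an occurrence of a subformula is the number of modalities $○$ above it. An *observable* is a term or a stream. It *occurs at date $i$* if it is an argument of an atom, or a member of the index of a box, that has date $i$.

Introduce symbols $v^0,\dots,v^{k+1}$ for $v\in V$, and put $v^j=v^{k+1}$ for $j>k+1$. Define formal expressions $t^j$ by

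$$(○t)^j=t^{j+1},\qquad f(t_1,\dots,t_m)^j=f(t_1^j,\dots,t_m^j).$$

If $t$ occurs at date $i$, then all superscripts in $t^i$ are at most $k$. Every term contains a variable, since there are no constants. Hence:

$$\text{if all superscripts in }t^i\text{ are at most }k\text{ and }t^j=t^i,\text{ then }j=i.\tag{2}$$

The set $T$ of attributes consists of $a_0,\dots,a_{k+1}$, all $v^j$, and all subterms of $t^i$ for terms $t$ occurring at date $i$. A compound expression in $T$ is just the name of an attribute. For observables occurring at date $i$, put

$$t@i=\{t^i\},\qquad (○^nv^*)@i=\{v^{i+n},\dots,v^{k+1}\},\qquad X_i=\{a_i\}\cup\bigcup_{o\in X}o@i .$$

Translate an occurrence $\psi$ of date $i$ to $\psi^i$ by commuting with the Boolean connectives and setting

$$P(\bar t)^i=P(\bar t^{\,i}),\quad (D_Xy)^i=\bigwedge_{u\in y@i}D_{X_i}u,\quad([X]\psi)^i=[X_i]\psi^i,\quad(○\psi)^i=\psi^{i+1}.$$

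Write $V^i=\{v^i:v\in V\}$, and let

$$\varphi^\sharp=\varphi^0\wedge\bigwedge_{i\le k}D_{a_i}a_{i+1}\wedge\bigwedge_{i\le k,\ v\in V}[a_i]D_{\{a_i\}\cup V^i}v^{i+1}\wedge\bigwedge_{f(\bar u)\in T}[\emptyset]D_{\bar u}f(\bar u).$$

### 3.2 Correctness

A *correspondence* between a table and a model consists of sets of rows $A_0\subseteq\dots\subseteq A_{k+1}$ and maps $r\mapsto r(i)$ from $A_i$ to $S$. Each $A_i$ must be an equivalence class of $=_{a_i}$. For $i\le k$ and $r,r'\in A_i$ we require:

- **(C0)** $g(r(i))=r(i+1)$.
- **(C1)** If $P(\bar t)$ has date $i$, then $r\models P(\bar t^{\,i})$ iff $r(i)\models P(\bar t)$.
- **(C2)** If $o$ occurs at date $i$, then $r=_{o@i}r'$ iff $r(i)=_or'(i)$.
- **(C3)** If $o$ occurs at date $i$ and $s=_or(i)$, then $s=r''(i)$ for some $r''\in A_i$.

Given a correspondence, for every occurrence $\psi$ of date $i$ and every $r\in A_i$,

$$r\models\psi^i\iff r(i)\models\psi.\tag{3}$$

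Indeed, since $X\neq\emptyset$, conditions (C2) and (C3) show that $r'\mapsto r'(i)$ maps the $X_i$-class of $r$ onto the $X$-class of $r(i)$. Now (3) follows by induction on $\psi$, using (C2) for $y$ in $D_Xy$, and (C0) for $○$.

**Lemma 5.** $\varphi$ is satisfiable iff $\varphi^\sharp$ is. A finite table for $\varphi^\sharp$ yields a finite model of $\varphi$ with $g^{k+2}=g^{k+1}$.

*Proof.* Suppose $s_0\models\varphi$. Take as rows all pairs $r=(s,b)$ with $s\in S$ and $0\le b\le k+1$. Put

$$r(j)=g^{\max(j-b,0)}(s),\qquad A_i=\{(s,b):b\le i\}.$$

Let $a_i$ be the indicator function of $A_i$. Let $v^j(r)=v(r(j))$ for $j\le k$, and let $v^{k+1}(r)$ be the whole sequence $(v(r(j)))_{j>k}$. Add these new values to the domain. Evaluate compound attributes using the functions of the model.

Conditions (C0)–(C2) are immediate. Condition (C3) holds because $s=r''(i)$ for $r''=(s,i)$. By (3), the row $(s_0,0)$ satisfies $\varphi^0$. It satisfies the remaining conjuncts because $A_i\subseteq A_{i+1}$, because the $V^i$-values of $r\in A_i$ determine $r(i)$ and hence its future, and because $f$ is a function.

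Conversely, suppose $r_0\models\varphi^\sharp$ in a table with domain $O$. Let $A_i$ be the $a_i$-class of $r_0$. The second conjunct gives $A_i\subseteq A_{i+1}$. The states are the pairs

$$r(i)=\big(i,(v^i(r))_{v\in V}\big),\qquad i\le k+1,\ r\in A_i .$$

Put $g(r(i))=r(\min(i+1,k+1))$. This is well defined by the third conjunct.

The domain of values is $(T\times O)\cup\{\bot\}$, and $v(r(i))=(v^i,v^i(r))$. These values determine the state. Interpret predicates on $T\times O$ by forgetting first components. Whenever $u=f(u_1,\dots,u_m)\in T$ and $r$ is a row, let $f$ send $\big((u_l,u_l(r))\big)_{l\le m}$ to $(u,u(r))$. This is well defined by the fourth conjunct. Let $f$ send all other tuples to $\bot$.

Induction on $t$ gives, for $r\in A_j$,

$$t(r(j))=\begin{cases}(t^j,t^j(r))&\text{if }t^j\in T,\\ \bot&\text{otherwise.}\end{cases}$$

This yields (C1) and (C2), where for a stream we apply it to each entry. Together with (2) it yields (C3), where for a stream we use the first entry. Hence $r_0(0)\models\varphi$ by (3). The last assertion of the lemma is clear from the construction. ∎

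The formula $\varphi^\sharp$ is computable in polynomial time, so Proposition 4 gives the ExpTime bound. Koudijs [4] proved that every satisfiable LFD formula has a finite table. With Lemma 5, this gives the finite models.

### 3.3 Hardness

The following problem is ExpTime-hard [9]: given basic modal formulas $\alpha,\beta$, is there a Kripke model with $\alpha$ true somewhere and $\beta$ true everywhere?

Let $L_0=\{x,○x\}$, $L_1=\{y,○x\}$ and $q_e=Q_e(x,y)$ for $e\in\{0,1\}$. Define $\psi^{(e)}$ by replacing each propositional letter by its own atom $P(x,y)$, commuting with the Boolean connectives, and setting

$$(\Box\psi)^{(e)}=[L_e](q_{1-e}\to\psi^{(1-e)}).$$

Consider the formula

$$q_0\wedge\alpha^{(0)}\wedge[○x]\big((q_0\to\beta^{(0)})\wedge(q_1\to\beta^{(1)})\big).$$

Suppose it holds at $s_0$. Take as worlds the pairs $(s,e)$ with $s=_{○x}s_0$ and $s\models q_e$. Let $(s,e)$ see $(s',1-e)$ when $s=_{L_e}s'$. By induction, $(s,e)\models\psi$ iff $s\models\psi^{(e)}$, so this is a Kripke model as required.

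Conversely, unravel a suitable Kripke model into a tree whose root satisfies $\alpha$. Add a sink with fresh values, and let $g$ send every state to it. A node $n$ with parent $n'$ (a dummy for the root) gets $(x,y)=(n,n')$ at even depth and $(x,y)=(n',n)$ at odd depth. Let $q_e$ mark the nodes of parity $e$, and copy the valuation. The $L_e$-class of a node of parity $e$ consists of the node and its children, so the formula holds at the root. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The universal modality constrains all times, so the finite translation above no longer applies. For tame formulas we can instead arrange that a witnessing orbit either merges with the given orbit within a bounded time, or shares nothing with it after that time.

### 4.1 Quasimodels

Let $\varphi$ be tame. Using the equivalence of $P(○t_1,\dots,○t_m)$ and $○P(t_1,\dots,t_m)$, assume that every predicate atom of positive arity has an argument of depth $0$. Let $k$ be the number of occurrences of $○$, and put $K=2k$. Define basic formulas, types and demands as in Section 2, with terms in place of attributes.

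A *letter* is a type together with a *clock* in $\{0,\dots,k+1\}$. It is *initial* if it contains $\varphi$ and has clock $0$. An atom $D_Xy$ belonging to a letter is *active* there if $X\neq\emptyset$ and either the atom is not forward or the clock is at most $k$.

A *run* is a sequence $\rho=\rho_0\rho_1\cdots$ of letters satisfying the following conditions for formulas in $\Sigma$.

- **(R1)** The clock increases by one until it reaches $k+1$, and then stays there.
- **(R2)** $○\psi\in\rho_i$ iff $\psi\in\rho_{i+1}$. Also, $\mathsf G\psi\in\rho_i$ iff $\psi\in\rho_i$ and $\mathsf G\psi\in\rho_{i+1}$.
- **(R3)** All $\rho_i$ contain the same basic formulas with empty support.
- **(R4)** For each $\mathsf G\psi$, there are infinitely many $i$ with $\mathsf G\psi\in\rho_i$ or $\psi\notin\rho_i$.

Thus $\mathsf G\psi\in\rho_i$ iff $\psi\in\rho_j$ for all $j\ge i$.

A set $Z$ of terms is a *link* between runs $\rho,\rho'$ if they have the same clocks and, for all $i\ge0$:

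- **(L1)** If a basic formula has support $X$ and $○^iX\subseteq Z$, then it is in $\rho_i$ iff it is in $\rho'_i$.
- **(L2)** If $D_Xy$ is active in $\rho_i$ and $○^iX\subseteq Z$, then $○^iy\in Z$.
- **(L3)** If $○^iV\subseteq Z$, then $○^{i+1}V\subseteq Z$ and $\rho_i=\rho'_i$.

This definition is symmetric in $\rho,\rho'$. Call $Z$ *short* if it contains no term of depth greater than $K$, and *long* if it contains every term of depth at least $K$.

A *quasimodel* is a set $\mathcal F$ of runs such that:

- $\mathcal F$ is closed under deleting the first letter;
- some run in $\mathcal F$ starts with an initial letter;
- for each $\rho\in\mathcal F$, every demand of $\rho_0$ is met by some $(Z,\rho_0')$, where $\rho'\in\mathcal F$ and $Z$ is a short or long link between $\rho$ and $\rho'$.

**Lemma 6.** $\varphi$ is satisfiable iff it has a quasimodel.

*Proof.* Given a model, let $\mathcal F$ consist of the sequences of types along all orbits, with all possible starting clocks. Consider a demand at a state $s$, and a state $s'$ witnessing its falsity. Give the two runs the same clocks. The set $Z_0$ of all terms on which $s$ and $s'$ agree is a link, and it meets the demand together with the type of $s'$.

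If $○^KV\subseteq Z_0$, then $Z_0$ is long. Otherwise, by (L3), $Z_0$ includes no $○^iV$ with $i\le K$. Let $Z$ consist of the terms in $Z_0$ of depth at most $K$. Then (L1) is inherited, (L3) is vacuous, and the demand is still met.

For (L2), suppose $D_Xy$ is active at position $i$ and $○^iX\subseteq Z$. Then $○^iy\in Z_0$. If the atom is not forward, $○^iy$ is no deeper than some term of $○^iX$. If it is forward, the clock gives $i\le k$, so $○^iy$ has depth at most $2k$. In both cases $○^iy\in Z$. Hence $\mathcal F$ is a quasimodel.

Conversely, let $\mathcal F$ be a quasimodel. Use attributes $v^j$ for all $j\ge0$, now all distinct, and put $(○^nv)^i=v^{i+n}$.

*The tree.* Each node $n$ has a birth date $b(n)$ and letters $\lambda(n,i)$, for $i\ge b(n)$, that form a run in $\mathcal F$. We say that $n$ is *alive* at these $i$. The root is born at $0$ with an initial letter. For each $i\ge b(n)$ and each demand of $\lambda(n,i)$, apply the quasimodel condition to the tail of the run from $i$, obtaining $\rho'$ and $Z$. Add a child born at $i$ with run $\rho'$, and label the edge by $\{t^i:t\in Z\}$.

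The clock of $\lambda(n,i)$ is $\min(i,k+1)$. By (R3) and (L1), all letters in the tree contain the same basic formulas with empty support. Birth dates never decrease along a branch. Therefore, **if two nodes are alive at $i$, so is every node on the path between them**. The link conditions for date $i$ then apply to every edge of that path.

*The model.* For $n$ alive at $i$, let the state $n(i)$ be the tuple of tree values of $v^i$ at $n$, for $v\in V$. If $n(i)=n'(j)$, then $i=j$, and (1) and (L3) give $n(i+1)=n'(i+1)$. So $g(n(i))=n(i+1)$ is well defined. The value of a term $t$ at $n(i)$ is the tree value of $t^i$ at $n$. Thus, for $X\ne\emptyset$,

$$n(i)=_Xn'(j)\iff i=j\text{ and all labels between }n\text{ and }n'\text{ include }\{t^i:t\in X\}.\tag{4}$$

Let $P$ hold of exactly the tuples $\bar t(n(i))$ with $P(\bar t)\in\lambda(n,i)$. A non-empty such tuple determines $i$ and $\bar t$, because some entry of $\bar t$ has depth $0$. By (4) and (L1), $P(\bar t)$ is true at $n(i)$ iff it belongs to $\lambda(n,i)$. The same holds for nullary atoms, whose support is empty.

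*Truth.* Call $i$ *relevant* to an occurrence $\psi$ if $\psi$ lies in the scope of $[\emptyset]$ or $\mathsf G$, or if $i$ is its date in the sense of §3.1. We prove the following by induction, for relevant $i$ and all $n$ alive at $i$.

- If the occurrence is positive and $\psi\in\lambda(n,i)$, then $n(i)\models\psi$.
- If it is negative and $\psi\notin\lambda(n,i)$, then $n(i)\not\models\psi$.

Predicate atoms have been treated. The Boolean, $○$ and $\mathsf G$ cases follow from the definitions of type and run. A negative $[X]\chi$ or $D_Xy$ that is not in the letter is refuted by the corresponding child.

If a positive $[\emptyset]\chi$ is in the letter, then $\chi$ is in every letter of the tree, and every date is relevant to $\chi$. If a positive $[X]\chi$ with $X\neq\emptyset$ is in the letter, then (4) and (L1) put $\chi$ in $\lambda(n',i)$ for every $X$-equivalent state $n'(i)$. In both cases the induction hypothesis applies.

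Finally, let a positive $D_Xy$ be in the letter. By tameness, $X\ne\emptyset$, and either the atom is not forward or $i\le k$. So the atom is active. By (4) and (L1), it is active all along the path to any $X$-equivalent state. By (L2), every label on that path contains $y^i$. Hence the atom is true.

It follows that $\varphi$ holds at the state of the root at date $0$. ∎

### 4.2 Deciding whether a quasimodel exists

A *window* is a word $w=w_0\cdots w_K$ of letters satisfying (R1)–(R3). Let $d$ be a demand of $w_0$. A window $w'$ with the same clocks is a *short witness* for $(w,d)$ if some short $Z$ satisfies (L1)–(L3) for $w,w'$ and all $i\le K$, and $(Z,w'_0)$ meets $d$. Define *long witness* in the same way with long $Z$.

There are exponentially many windows, and exponentially many short or long sets. So both relations are computable in exponential time.

For two runs, the link conditions at positions $i>K$ behave as follows. For short $Z$, they follow from (R3) and the conditions at $0$. For long $Z$, they say exactly that the runs coincide after position $K$.

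Given a set $\mathcal W$ of windows, call a run $\rho$ *$\mathcal W$-good* if there are sets $N_0,N_1,\dots$ of windows such that, for all $i$:

- **(G1)** $\rho_i\cdots\rho_{i+K}\in N_i$, and every window in $N_i$ ends in $\rho_{i+K}$.
- **(G2)** If $w\in N_i$, then $w_1\cdots w_K\rho_{i+K+1}\in N_{i+1}$.
- **(G3)** For each $w\in N_i$ and each demand $d$ of $w_0$, the pair $(w,d)$ has a long witness in $N_i$ or a short witness in $\mathcal W$.

**Lemma 7.** A quasimodel exists iff there is a set $\mathcal W$ of windows such that some member of $\mathcal W$ starts with an initial letter and every member of $\mathcal W$ is a prefix of a $\mathcal W$-good run.

*Proof.* Given $\mathcal F$, let $\mathcal W$ be the set of prefixes of length $K+1$ of its runs. For $\rho\in\mathcal F$, put

$$N_i=\{w:\ w_K=\rho_{i+K}\text{ and }w\,\rho_{i+K+1}\rho_{i+K+2}\cdots\in\mathcal F\}.$$

Closure under deleting the first letter gives (G1) and (G2). The condition on demands gives (G3), since runs joined by a long link coincide from position $K$ on.

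Conversely, for each member of $\mathcal W$ choose a good run $\rho$ extending it, with sets $N_i$. Let $\mathcal F$ consist of all words $w\,\rho_{i+K+1}\rho_{i+K+2}\cdots$ with $w\in N_i$, over all chosen $\rho$ and all $i$.

By (G1), these words are runs, and they include the chosen runs. By (G2), $\mathcal F$ is closed under deleting the first letter. A long witness in $N_i$ extends by the same tail, which gives a long link. A short witness in $\mathcal W$ extends to its chosen run, which gives a short link. ∎

The $\mathcal W$-good runs with a given prefix are recognized by a generalized Büchi automaton whose states are the pairs $(\rho_i\cdots\rho_{i+K},N_i)$. Conditions (G1)–(G3) define its states and transitions, and (R4) defines acceptance. A state has a description of exponential length. We can therefore guess $\mathcal W$ and then, for each of its members, guess an accepting lasso state by state in exponential space. By Savitch's theorem, tame satisfiability is in ExpSpace.

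### 4.3 Hardness

A *tiling system* is a finite set of tiles with two binary relations, $H$ and $W$. A *tiling* of a subset of $\mathbb N^2$ assigns tiles so that each tile is $H$-related to its right neighbour and $W$-related to its upper neighbour.

Given a system, a tile $c_0$, and $n\ge1$ in unary, put $m=2^n$. It is ExpSpace-hard to decide whether $\{0,\dots,m-1\}\times\mathbb N$ has a tiling with $c_0$ at the origin. This is the standard encoding of configurations by rows [10], applied to a deterministic exponential-space machine that runs forever exactly on accepted inputs.

Use unary predicates to attach an $n$-bit number and a tile to each value of $x$. Let $\mathit{main}$ and $\mathit{msg}$ be unary atoms in $y$. Put $Y=\{x,○^2x,○^2y\}$. Let $\mathit{eq}$ say that $x$ and $○^2x$ carry the same number. Let $\chi$ be a polynomial-size formula expressing the following.

1. $x$ carries exactly one tile.
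2. If $\mathit{main}$, then $○\mathit{main}$ and $\langle Y\rangle\mathit{msg}$ hold, and the number of $○x$ is that of $x$ plus one modulo $m$. Moreover, the tiles of $x$ and $○x$ are $H$-related unless the number of $x$ is $m-1$.
3. If $\mathit{msg}\wedge\mathit{eq}$, then the tiles of $x$ and $○^2x$ are $W$-related.
4. If $\mathit{msg}\wedge\neg\mathit{eq}$, then $x$ and $○x$ carry the same number and tile, and $○\langle Y\rangle\mathit{msg}$ holds.

Take the formula saying that $\mathit{main}\wedge[\emptyset]\chi$ holds and that $x$ carries the number $0$ and the tile $c_0$.

Suppose it holds at $s_0$. Place the tile of $s_i=g^i(s_0)$ at $(i\bmod m,\lfloor i/m\rfloor)$. Item 2 gives the horizontal constraints. For the vertical ones, fix $i$. Agreement on $Y$ implies equal images under $g^2$. By items 2 and 4 and induction on $d\le m-2$, there is a $\mathit{msg}$-state $p$ carrying the number and tile of $s_i$ with $g^2(p)=s_{i+d+2}$. For $d=m-2$, item 3 relates the tiles of $s_i$ and $s_{i+m}$.

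Conversely, given a tiling, take states $s_i$, $p_{i,d}$ and $p'_{i,d}$ for $i\ge0$ and $0\le d\le m-2$. Put

$$g(s_i)=s_{i+1},\qquad g(p_{i,d})=p'_{i,d},\qquad g(p'_{i,d})=s_{i+d+2}.$$

Let $y$ name the state, and let $x$ be its first index $i$. The value $i$ carries the number $i\bmod m$ and the tile at $(i\bmod m,\lfloor i/m\rfloor)$. Let $\mathit{main}$ mark the $s_i$, and let $\mathit{msg}$ mark the $p_{i,d}$. We have $s_i=_Yp_{i,0}$, and $p'_{i,d}=_Yp_{i,d+1}$ for $d<m-2$. So the formula holds at $s_0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bounds and the one-variable case

Without $\mathsf G$, the semantics is first-order over a two-sorted structure of states and values. This gives the $\Pi^0_1$ bounds.

With $\mathsf G$, satisfiable formulas still have countable models. Name the truth set of each subformula by a predicate, and take a countable elementary substructure containing the given state. The clause for $\mathsf G$ is preserved because the substructure is closed under $g$, and all other clauses are first-order. This gives the $\Sigma^1_1$ bound.

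If $V=\{v\}$, identify states with their values. Replace each atom $P(○^{i_1}v,\dots,○^{i_m}v)$ by a set variable $P_{\bar\imath}$. For any two such atoms with the same $P$, possibly identical, add

$$\forall s,s'\Big(\bigwedge_l g^{i_l}(s)=g^{j_l}(s')\to\big(P_{\bar\imath}(s)\leftrightarrow P_{\bar\jmath}(s')\big)\Big).$$

These sentences say exactly that the sets come from a single relation $P$. All remaining operators are definable in monadic second-order logic over $(S,g)$. Rabin [13] proved that the monadic second-order theory of one unary function on countable domains is decidable. Hence the one-variable logic is decidable.

For the lower bounds, let $V=\{x,y\}$. Tileability of $\mathbb N^2$ is $\Pi^0_1$-complete [11]. Tileability with a given tile $c_*$ occurring infinitely often in column $0$ is $\Sigma^1_1$-complete [12]. For a bit $e$, write $\bar e=1-e$.

### 5.2 Parts (a), (b) and (d)

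For each bit $e$ and tile $c$, let $q_{e,c}=Q_{e,c}(x,y)$, and put $q_e=\bigvee_cq_{e,c}$. Given non-empty sets of terms $L_0,L_1$ and an integer $p\ge1$, let $\gamma$ say that at most one $q_{e,c}$ holds, and that each $q_{e,c}$ implies

$$\langle L_e\rangle q_{\bar e}\ \wedge\ [L_e]\Big(q_{\bar e}\to\bigvee_{cHc'}q_{\bar e,c'}\Big)\ \wedge\ \bigvee_{cWc'}Q_{e,c'}(○^px,○^py)\ \wedge\ \bigwedge_{t\in L_e}D_{L_e}○^pt .$$

**Lemma 8.** Suppose $s_0\models q_0$. Suppose also that, for every $j$, $\gamma$ holds at every state reachable from $g^{pj}(s_0)$ by steps along $=_{L_0}$ and $=_{L_1}$. Then $\mathbb N^2$ has a tiling whose tile at $(0,j)$ is the unique $c$ with $g^{pj}(s_0)\models q_{0,c}$.

*Proof.* Read the indices of $q_e$ and $L_e$ modulo $2$. By the first conjunct, choose successively $s_{i+1}=_{L_i}s_i$ with $s_{i+1}\models q_{i+1}$. Put $s_{ij}=g^{pj}(s_i)$. We claim that, for all $i$ and $j$,

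$$s_{ij}\models q_i\qquad\text{and}\qquad s_{ij}=_{L_i}s_{i+1,j}.$$

This holds for $j=0$. If it holds for $j$, then $\gamma$ is true throughout row $j$, and its last two conjuncts give the claim for $j+1$.

Give $(i,j)$ the unique tile $c$ with $s_{ij}\models q_{i\bmod 2,\,c}$. The second and third conjuncts give the horizontal and vertical constraints. ∎

**(a)** Take $L_0=\{x\}$, $L_1=\{y\}$, $p=1$, and the formula $q_0\wedge[\emptyset]\gamma$. If it is satisfiable, Lemma 8 gives a tiling.

Conversely, given a tiling, take $S=\mathbb N^2$ with

$$g(i,j)=(i,j+1),\qquad x(i,j)=(\lfloor i/2\rfloor,j),\qquad y(i,j)=(\lceil i/2\rceil,j).$$

The values determine the state. Let $q_{e,c}$ hold at $(i,j)$ iff $e=i\bmod2$ and $c$ is its tile. For this $e$, the $L_e$-class of $(i,j)$ is $\{(i,j),(i+1,j)\}$. So $\gamma$ holds everywhere, and the formula holds at $(0,0)$.

**(b) and (d).** Take $L_0=\{x,○x,○^3y\}$, $L_1=\{x,○^2x,○^3y\}$ and $p=4$. The two formulas are

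$$q_0\wedge(○^4x\equiv x)\wedge[x]\gamma,\tag{5}$$

$$q_0\wedge\mathsf G\Big([x]\gamma\wedge\big(q_0\to\bigwedge_{l=1}^3○^l\neg q_0\big)\wedge\neg\mathsf G\neg q_{0,c_*}\Big).\tag{6}$$

Steps along $=_{L_0}$ and $=_{L_1}$ preserve $x$. Under (5), so does $g^4$. Hence each formula implies the hypothesis of Lemma 8. Under (6), $q_0$ holds along the orbit exactly at the times divisible by $4$. So $c_*$ occurs infinitely often in column $0$.

Conversely, given a tiling, take states $(i,j,l)$ with $0\le l\le3$. Put $g(i,j,l)=(i,j,l+1)$ for $l<3$, and $g(i,j,3)=(i,j+1,0)$. The values are as follows, each paired with the tag $l$.

| | $l=0$ | $l=1$ | $l=2$ | $l=3$ |
|---|---|---|---|---|
| $x$ | $0$ | $\lfloor i/2\rfloor$ | $\lceil i/2\rceil$ | $i$ |
| $y$ | $(i,j)$ | $(i,j)$ | $(i,j)$ | $j$ |

The values determine the state, and $○^4x\equiv x$ holds. Label the states $(i,j,0)$ as in (a), and leave all other states unlabelled. For $e=i\bmod2$, the $L_e$-class of $(i,j,0)$ is $\{(i,j,0),(i+1,j,0)\}$. Thus $\gamma$ holds everywhere and (5) holds at $(0,0,0)$. Formula (6) also holds there if $c_*$ recurs in column $0$.

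### 5.3 Part (c)

The atom $D_{○X}○y$ imposes a dependence only on states that have predecessors. With $\mathsf{Pre}$ we can demand such states, and use them to make two independently chosen grid squares fit together.

Name the terms $x,○x,\dots,○^5x$ as $z_0,z_1,u_{00},u_{01},u_{10},u_{11}$. The four $u$'s will hold the corners of a grid square, indexed by the parities of their coordinates. For bits $e,h$ and tiles $c$, take unary atoms $q_{e,h,c}$ in $y$, and put $q_{e,h}=\bigvee_cq_{e,h,c}$. Let $E_e=\{z_0,z_1,u_{\bar e0},u_{\bar e1}\}$.

Let $\sigma$ say that at most one $q_{e,h,c}$ holds, and that each $q_{e,h,c}$ implies:

- **(P1)** $\langle E_e\rangle q_{\bar e,h}\wedge[E_e]\big(q_{\bar e,h}\to\bigvee_{cHc'}q_{\bar e,h,c'}\big)$;
- **(P2)** $\langle z_0,z_1,u_{0\bar h},u_{1\bar h}\rangle\bigvee_{cWc'}q_{e,\bar h,c'}$;
- **(P3)** $\langle z_h,u_{00},u_{01},u_{10},u_{11}\rangle\mathsf{Pre}$.

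Our formula is

$$\bigwedge_{e,h}[○z_h]\,D_{○z_h,○u_{eh}}○u_{e\bar h}\ \wedge\ ○\big(\langle z_0,z_1\rangle q_{0,0}\wedge[z_0,z_1]\sigma\big).\tag{7}$$

*From a model to a tiling.* Suppose (7) holds at $s_*$. Let $C$ be the $\{z_0,z_1\}$-class of $g(s_*)$, so that $\sigma$ holds throughout $C$. For all bits $e,h$ we have:

> **(†)** If $s,s'\in C$ both satisfy $q_{0,h}\vee q_{1,h}$ and agree on $u_{eh}$, then they agree on $u_{e\bar h}$.

Indeed, (P3) gives states $d,d'$ such that $g(d)$ agrees with $s$, and $g(d')$ with $s'$, on $z_h$ and all four $u$'s. Then $d=_{○z_h}s_*$, so the dependence atom for $e,h$ in (7) holds at $d$. The states $d,d'$ agree on $○z_h$ and $○u_{eh}$. They therefore agree on $○u_{e\bar h}$, which proves (†).

Choose $s_{00}\in C$ satisfying $q_{0,0}$. Choose $s_{i+1,0}$ from $s_{i0}$ by (P1), and $s_{i,j+1}$ from $s_{ij}$ by (P2). All these states lie in $C$, and $s_{ij}\models q_{i\bmod2,\,j\bmod2}$. Their tiles satisfy the vertical constraints.

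Fix $i$ and put $e=i\bmod2$. We show that $s_{ij}=_{E_e}s_{i+1,j}$ by induction on $j$. This holds for $j=0$ by choice. Assume it for $j$, and let $h=j\bmod 2$. By (P2), the states $s_{i,j+1}$ and $s_{i+1,j+1}$ agree on $u_{\bar e\bar h}$. By (†), applied to $\bar e$ and $\bar h$, they also agree on $u_{\bar eh}$. This completes the induction, and (P1) now gives the horizontal constraints.

*From a tiling to a model.* Form the following six-tuples, with coordinates in the order $z_0,z_1,u_{00},u_{01},u_{10},u_{11}$.

- The *square* $S_{ij}$ has $z_0=z_1=1$. For $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$, it has $u_{i'\bmod2,\,j'\bmod2}=(i',j')$.
- The *copy* $S'_{ij}$ is the same, except that $z_{\bar h}=0$ for $h=j\bmod 2$.
- The *root* $R$ has $z_0=z_1=1$, and all its $u$'s equal a new symbol $*$.

For each such tuple $r=(r_0,\dots,r_5)$, take states $(r,l)$ for $0\le l\le5$. For the root and the copies only, add a state $(r,-1)$. With $r_{-1}=*$, put

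$$g(r,l)=(r,\min(l+1,5)),\qquad x(r,l)=(l,r_l),\qquad y(r,l)=(r,l).$$

Label $(S_{ij},0)$ by the parities of $i,j$ and the tile at $(i,j)$. Label no other state. We check (7) at $(R,-1)$.

The states agreeing with $(R,-1)$ on $○z_h$ are itself and the $(S'_{ij},-1)$ with $j\bmod 2=h$. In each of these copies, $u_{eh}=(i',j)$ and $u_{e\bar h}=(i',j+1)$ for some $i'$. In the root, both equal $*$. So the first conjunct holds.

The $\{z_0,z_1\}$-class of $(R,0)$ consists of itself and the states $(S_{ij},0)$. At $(S_{ij},0)$, with $e=i\bmod 2$, the $E_e$-class consists of this state and $(S_{i+1,j},0)$, which gives (P1). The state $(S_{i,j+1},0)$ witnesses (P2), and $(S'_{ij},0)$ witnesses (P3). Finally, $(S_{00},0)\models q_{0,0}$. So the second conjunct holds. This proves Theorem 3. ∎
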